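# The Generic Minimum Order of Functional Observers

Claude

*Autonomous unpublished manuscript*

**Abstract—** We determine how many states an observer with prescribed poles needs in order to estimate $r$ linear functions of the state of a generic linear system with $n$ states and $p$ outputs. Over the complex numbers we obtain an exact formula. Over the reals the order lies between $r(n-p)/(p+r-1)$ and $rn/(p+r-1)$, and no order below the complex value guarantees even stability. The classical upper bound is about $n\min\{r/p,1\}$. The proofs rest on the duality between observers and trajectories of a control system.

## I. Introduction

Consider the linear system
$$\dot x=Ax+f,\qquad y=Hx+\eta,\qquad z=Lx,\tag{1}$$
where $A$, $H$, $L$ have sizes $n\times n$, $p\times n$, $r\times n$, and $f,\eta$ are unknown noises. A *functional observer* is a linear time-invariant filter which reconstructs $z$ from $y$. We ask for the least order of such a filter whose poles can be chosen freely. We assume $p,r\ge1$ and $n\ge p+r$; a larger $r$ generically amounts to estimating the whole state.

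Let $(A,H)$ be observable, with observability indices $\nu_1\ge\dots\ge\nu_p$. Luenberger [2] showed that $n-p$ states always suffice, and that $\nu_1-1$ states suffice if $r=1$. For several functionals the standard bound is that of Tsui [3], [4]:
$$\sum_{i=1}^{\min\{p,r\}}(\nu_i-1).\tag{2}$$
For a generic system, (2) is about $rn/p$ if $r<p$, and equals $n-p$ if $r\ge p$. We show that the true order is about $rn/(p+r-1)$.

Our starting point is the duality principle of Zhuk and Petreczky [1]. It identifies the kernel of an observer with a control of the dual system, and the existence of an observer with the existence of a decaying dual trajectory. In [1] the dual trajectory is selected by a quadratic cost. Here we select $r$ dual trajectories so that they share as few modes as possible.

*1) Contribution:* We put the duality in a form which records the order and the poles of the observer (Theorem 1). From it we derive the following results.

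- We find the generic minimum order over $\mathbb C$ for all $n,p,r$ (Theorems 2 and 3). The same number is the least order at which prescribed distinct poles can be assigned on an open set of real systems.
- Below this order, an open set of real systems has no stable observer at all (Theorem 2).
- A generic real system has observers with arbitrary poles of order at most $rn/(p+r-1)$ (Theorem 4).

For $p,r\ge2$ the real upper bound exceeds the complex value by less than $\min\{p,r\}$, and the two coincide on an arithmetic progression of values of $n$ (Corollary 1). We do not determine the generic real order in every case. Section IV shows that it can be strictly larger than the complex one.

*2) Motivation:* An observer-based controller needs only the $r$ components of the control law, and the order of the observer is the order of the controller. When there are as many actuators as sensors, (2) offers no saving over estimating the whole state. Our results show that in this case a fraction $p/(2p-1)$ of the states is enough, and is asymptotically necessary.

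*3) Related work:* The minimum order problem has been studied through canonical forms [5], partial realization [6], decision methods [7] and dynamic covers [8]. Darouach [9] characterized the observers of order $r$. The question of a general bound is the subject of [4], where it is argued that (2) cannot be lowered in general. Our results show that for $p,r\ge2$ and large $n$ the systems which need that many states are exceptional. Most recently, Fernando [10], [11] characterized the feasible orders of a given system by rank conditions on augmentations of $L$. Such conditions test an individual system, whereas we compute the order as a function of $n,p,r$. To our knowledge, this function was not previously known for general $p,r\ge2$.

Several of our tools come from elsewhere. Polynomial modules are a standard device in minimal design and interpolation [12], [13]. The compactification by Plücker coordinates follows Rosenthal's work on dynamic pole placement [14]. Linearization at a degenerate solution is due to Wang [15]; see also [16] and its dynamic version [17]. Shrinking the stability region to a point is an idea of Byrnes and Anderson [18]. These papers treat feedback rather than observers, and our proofs do not invoke their theorems.

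*4) Outline of the paper:* Section II defines the orders to be computed. Section III states the results, Section IV works out an example, and Section V contains the proofs.

*5) Notation:* $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $\mathbb K[s]_{\le d}$ is the space of polynomials of degree at most $d$. We put
$$m:=p+r,\qquad N:=p+r-1.$$
For a polynomial matrix $M$ of full row rank, $\deg M$ is the largest degree of its maximal minors. $M$ is *row reduced* if the leading coefficient vectors of its rows are independent. We write $O_d(A,\Gamma)$ for the matrix obtained by stacking $\Gamma,\Gamma A,\dots,\Gamma A^d$. A property is *generic* if it holds outside the zero set of a nonzero polynomial. A property of generic complex data also holds for generic real data.

## II. Problem statement

Let $\tau=(A,H,L)$ be a triple over $\mathbb K$.

**Definition 1.** An *observer of order $q$* for $\tau$ is a system
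$$\dot\xi=A_o\xi+B_oy,\qquad \hat z=C_o\xi+D_oy,\qquad \xi(t)\in\mathbb K^q,\tag{3}$$
over $\mathbb K$ for which some matrix $T$ satisfies
$$TA-A_oT=B_oH,\qquad L=C_oT+D_oH.\tag{4}$$
Its *characteristic polynomial* is $\det(sI-A_o)$. It is *stable* if $A_o$ is Hurwitz.

By (4), the variable $\tilde\xi=Tx-\xi$ satisfies
$$\dot{\tilde\xi}=A_o\tilde\xi+Tf-B_o\eta,\qquad z-\hat z=C_o\tilde\xi-D_o\eta.$$
Hence the error of a stable observer is bounded for bounded noises, and tends to zero when the noises vanish.

**Remark 1.** Suppose that all eigenvalues of $A$ have positive real parts. Then every stable filter (3) whose error is bounded on the noise-free trajectories satisfies (4). Indeed, the first equation in (4) has a solution $T$ because the spectra of $A$ and $A_o$ are disjoint. The error is then $(L-C_oT-D_oH)e^{At}x(0)$ plus a decaying term, which forces the second equation.

**Definition 2.** The triple $\tau$ is *$q$-assignable over $\mathbb K$* if every monic $\chi\in\mathbb K[s]$ of degree $q$ is the characteristic polynomial of an observer for $\tau$.

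**Definition 3.** $q_{\mathbb K}$ is the least $q$ for which a generic triple over $\mathbb K$ is $q$-assignable. $q_{\rm st}$ is the least $q$ for which a generic real triple has a stable observer of order $q$.

The problem is to find $q_{\mathbb C}$, $q_{\mathbb R}$ and $q_{\rm st}$ as functions of $n,p,r$.

## III. Main results

### A. Duality and existence of low-order observers

As in [1], we associate with (1) the dual system
$$\dot w=A^\top w-H^\top u.\tag{5}$$
Let $G(s)=C_o(sI-A_o)^{-1}B_o+D_o$ be the transfer function of an observer. Equations (4) give
$$L-G(s)H=C_o(sI-A_o)^{-1}T\,(sI-A).\tag{6}$$
After transposition, (6) says that the control with Laplace transform $G^\top\ell$ drives (5) from $L^\top\ell$ along a trajectory whose modes are poles of the observer. Clearing denominators leads to the following object.

**Definition 4 (dual module).** $\mathcal M$ is the $\mathbb K[s]$-module of rows $(a,b)\in\mathbb K[s]^{1\times r}\times\mathbb K[s]^{1\times p}$ such that
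$$a(s)L-b(s)H=w(s)(sI-A)$$
for some polynomial row $w$. Its elements of degree at most $d$ form the vector space $\mathcal M_d$.

By the remainder theorem, $(a,b)=\sum_k(a_k,b_k)s^k$ lies in $\mathcal M$ if and only if $\sum_k(a_kL-b_kH)A^k=0$. Thus $\mathcal M_d$ is the left null space of $O_d\big(A,\left[\begin{smallmatrix}L\\-H\end{smallmatrix}\right]\big)$.

**Theorem 1 (duality).** Let $\chi\in\mathbb K[s]$ be monic of degree $q$. The following statements are equivalent:

(i) $\tau$ has an observer with characteristic polynomial $\chi$;

(ii) there is an $r\times m$ matrix $M=[a\ \ b]$ with rows in $\mathcal M$ such that $\deg M\le q$ and $\det a=\chi$.

Given $M$ as in (ii), the observer can be chosen with transfer function $a^{-1}b$.

The answer to our problem is expressed by the integers
$$q_0:=\sum_{i=1}^r\Big\lfloor\frac{n+i-1}{p+r}\Big\rfloor,\qquad \underline q:=\max\Big\{q_0,\ \Big\lceil\frac{r(n-p)}{p+r-1}\Big\rceil\Big\}.\tag{7}$$

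**Theorem 2 (lower bound).** Let $q<\underline q$.

(i) For each monic $\chi$ of degree $q$, a generic triple has no observer with characteristic polynomial $\chi$.

(ii) There is a nonempty open set of real observable triples, with all eigenvalues of $A$ positive, none of which has a stable observer of order $q$.

By Remark 1, on the open set in (ii) no stable filter of order $q$ has bounded error.

**Theorem 3 (exact order).** Let $q\ge\underline q$.

(i) A generic complex triple is $q$-assignable. Consequently $q_{\mathbb C}=\underline q$.

(ii) If $\chi$ is a real monic polynomial of degree $q$ with distinct roots, then the real triples which have a real observer with characteristic polynomial $\chi$ contain a nonempty open set.

For $r=1$ and for $p=1$, formula (7) gives Luenberger's orders $\lceil n/p\rceil-1$ and $n-1$.

### B. Observer design

We now construct real observers. The idea is to treat the first $r-1$ functionals as if they were measured. This gives a degenerate solution of the dual problem, and every $\chi$ is reached by perturbing it.

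Let $\tilde H$ be the $N\times n$ matrix formed by the first $r-1$ rows of $L$ and the rows of $-H$. Put
$$\overline q:=\sum_{i=1}^r\Big\lfloor\frac{n+i-1}{p+r-1}\Big\rfloor.\tag{8}$$

**Theorem 4 (real observers).** Let $\tau$ be real, and let $\delta_1,\dots,\delta_r\ge0$ be integers with sum $q$. Assume the following.

(a) $\operatorname{rank}O_{\delta_i}(A,\tilde H)=n$ for every $i$.

(b) There is a real $r\times m$ matrix $M_0$ whose $i$th row lies in $\mathcal M_{\delta_i}$, whose $r$th column is zero, and whose first $r-1$ columns $a'$ satisfy
$$\operatorname{rank}a'(s)=r-1\ \text{ for all }s\in\mathbb C,\qquad \operatorname{rank}a'_\infty=r-1.$$
Here the $i$th row of $a'_\infty$ is the coefficient of $s^{\delta_i}$ in the $i$th row of $a'$.

Then $\tau$ is $q$-assignable over $\mathbb R$.

Moreover, for each $q\ge\overline q$, a generic real triple satisfies (a) and (b) with $\delta_i=\lfloor(n+i-1)/N\rfloor$ for $i<r$ and $\delta_r=q-\sum_{i<r}\delta_i$.

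**Corollary 1.** We have
$$\frac{r(n-p)}{p+r-1}\ \le\ q_{\mathbb C}=\underline q\ \le\ q_{\rm st}\ \le\ q_{\mathbb R}\ \le\ \overline q\ \le\ \frac{rn}{p+r-1}.$$
If $p,r\ge2$, then $\overline q-\underline q<\min\{p,r\}$. If $n=Nd+j$ with $0\le j<p$ and $r(p-j)<N$, then
$$q_{\mathbb C}=q_{\rm st}=q_{\mathbb R}=rd.$$
In particular, this equality holds whenever $p\ge2$ and $n\equiv p-1\pmod N$.

The proof of Theorem 4 yields the following procedure.

**Algorithm 1** (observer with prescribed poles)

*Input:* $\tau$, degrees $\delta_i$ satisfying (a) and (b), and $\chi$.

1. Compute $\mathcal P=\mathcal M_{\delta_1}\times\dots\times\mathcal M_{\delta_r}$ and choose $M_0\in\mathcal P$ as in (b).
2. Let $\Delta([a\ \ b])=\det a$. Solve linear equations for $Z_0,\dots,Z_q\in\mathcal P$ with $d\Delta_{M_0}(Z_k)=s^k$.
3. For small $\varepsilon>0$, solve $\Delta(M_0+\sum_kt_kZ_k)=\varepsilon\chi$ by Newton's method, starting from $t=0$.
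4. Write the resulting matrix as $[a\ \ b]$, and return the observer-form realization of $a^{-1}b$.

A small $\varepsilon$ may produce large gains. The algorithm controls the order and the poles, not the sensitivity to noise.

## IV. Numerical example

The table compares our bounds with the generic value of (2).

| $(n,p,r)$ | $\underline q$ | $\overline q$ | bound (2) |
|---|---|---|---|
| $(7,2,2)$ | 4 | 4 | 5 |
| $(8,2,2)$ | 4 | 5 | 6 |
| $(100,2,2)$ | 66 | 66 | 98 |
| $(103,5,5)$ | 55 | 55 | 98 |
| $(100,10,3)$ | 23 | 24 | 27 |
| $(100,3,10)$ | 81 | 82 | 97 |

We resolve the case $(8,2,2)$ by adapting the known obstruction to real static pole placement [19], [20]. Consider
$$\ddot y_1=z_1,\qquad \ddot y_2=2\dot z_1+z_2,\qquad \ddot z_1=-2\dot z_2,\qquad \ddot z_2=0,\tag{9}$$
with state $(y,z,\dot y,\dot z)$. The observability indices are $(4,4)$. We have $\mathcal M_1=0$, and $\mathcal M_2$ is spanned by the rows of
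$$B=\begin{bmatrix}1&0&s^2&0\\2s&1&0&s^2\\s^2&2s&0&0\\0&s^2&0&0\end{bmatrix}.$$

By Theorem 1 and row reduction, observers of order 4 correspond to matrices $M=KB$ with a constant $2\times4$ matrix $K$. In terms of the minors $k_{ij}$ of $K$,
$$\det a=k_{12}+2k_{13}s+(k_{14}+3k_{23})s^2+2k_{24}s^3+k_{34}s^4.$$
For example, $K=\left[\begin{smallmatrix}1&0&-1&-2\\0&1&2&3\end{smallmatrix}\right]$ gives $\det a=(s+1)^4$, and hence a stable observer of order 4.

Write $\det a=\sum_kc_ks^k$. The relation $k_{12}k_{34}-k_{13}k_{24}+k_{14}k_{23}=0$ yields
$$(k_{14}-3k_{23})^2=c_2^2-3c_1c_3+12c_0c_4.$$
Let $\chi=(s+2)^4-1$. If $\det a=t\chi$, the right-hand side equals $-12t^2$. For real $K$ this forces $t=0$, and then all $k_{ij}$ vanish. So no real $K$ of rank 2 has $\det a\in\mathbb R\chi$.

For nearby triples, $\mathcal M_1$ is still zero and $B$ varies continuously. Since the real Grassmannian is compact, the obstruction persists. Thus $q_{\mathbb R}\ne4$, and Corollary 1 gives
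$$q_{\mathbb C}(8,2,2)=4,\qquad q_{\mathbb R}(8,2,2)=5.$$

System (9) is itself 5-assignable. Take $\delta=(2,3)$. Condition (a) holds because $y_1,y_2,z_1$ and their first two derivatives determine the state. Condition (b) holds with the rows $(1,0,s^2,0)$ and $(s^3,0,0,0)$.

## V. Proofs

We use the following facts on polynomial matrices [12], [21, Ch. 6].

**(F1)** A matrix $M$ of full row rank can be made row reduced by a unimodular left factor. Its row degrees then sum to $\deg M$, and its rows $M_i$ satisfy $\deg\sum_i\alpha_iM_i=\max_i(\deg\alpha_i+\deg M_i)$ for all polynomials $\alpha_i$.

**(F2)** Every $r$-dimensional subspace of $\mathbb C(s)^{1\times m}$ has a *minimal basis* $\bar M$, that is, a row reduced polynomial basis of rank $r$ at every $s\in\mathbb C$. The number $\deg\bar M$ is called the degree of the subspace.

**(F3)** Let $a$ be square and row reduced, with row degrees $d_i$. There is an observable pair $(C_o,A_o)$ of order $\sum_id_i$, with $\det(sI-A_o)$ proportional to $\det a$, such that $a^{-1}c=C_o(sI-A_o)^{-1}B_c+D_c$ for every $c$ with row degrees at most $d_i$. Here $B_c,D_c$ are constant, and $D_c=0$ if the row degrees of $c$ are less than $d_i$. Conversely, for every observable pair one has $C_o(sI-A_o)^{-1}=a^{-1}\psi$ with $a,\psi$ polynomial and $\det a=\det(sI-A_o)$.

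We also use the standard theorems on dimensions of fibres and intersections, and the fact that the image of a dominant morphism contains a nonempty Zariski open set [22, Ch. 1].

*Proof of Theorem 1.* (i)⇒(ii). Factor out the unobservable subspace of $(C_o,A_o)$. This preserves (4) and replaces $\chi$ by a divisor $\chi_1$. Take $a,\psi$ from (F3), and put
$$M=a\,[I\ \ G]=[a\ \ \ \psi B_o+aD_o].$$
By (6), the rows of $M$ lie in $\mathcal M$, with $w=\psi T$. Since $G$ is proper, $\deg M=\deg\chi_1$. Multiplying one row by $\chi/\chi_1$ gives (ii).

(ii)⇒(i). By (F1), assume that $M$ is row reduced. Its row degrees $d_i$ sum to $q$. Since $\det a$ has degree $q$, the matrix $a$ is row reduced with the same row degrees. Write $aL-bH=w(sI-A)$. The rows of $w$ have degrees less than $d_i$, so (F3) gives
$$a^{-1}b=C_o(sI-A_o)^{-1}B_o+D_o,\qquad a^{-1}w=C_o(sI-A_o)^{-1}T,$$
with $\det(sI-A_o)=\chi$. Therefore (6) holds, and it can be rewritten as
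$$L-D_oH-C_oT=C_o(sI-A_o)^{-1}(A_oT-TA+B_oH).$$
The left side is constant and the right side is strictly proper, so both vanish. Observability of $(C_o,A_o)$ now gives (4). ∎

For Theorems 2 and 3 we work over $\mathbb C$ and need some preparation.

For a generic pair $(A,\Gamma)$, all matrices $O_d(A,\Gamma)$ have maximal rank. Hence, for a generic triple,
$$\dim\mathcal M_d=\max\{0,\ m(d+1)-n\}.\tag{10}$$
The module $\mathcal M$ is free of rank $m$. Let $B_1,\dots,B_m$ be a row reduced basis with degrees $\mu_1\le\dots\le\mu_m$. By (F1), $\dim\mathcal M_d=\sum_j\max\{0,d-\mu_j+1\}$. Comparison with (10) gives
$$\mu_j=\lfloor(n+j-1)/m\rfloor,\qquad q_0=\mu_1+\dots+\mu_r.$$
Also by (F1), elements of degree less than $\mu_j$ are combinations of $B_1,\dots,B_{j-1}$. So, for a generic triple,
$$\deg M\ge q_0\quad\text{for every $r\times m$ matrix $M$ of rank $r$ with rows in }\mathcal M.\tag{11}$$

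Let $\omega(M)$ be the exterior product of the rows of $M=[a\ \ b]$, that is, the vector of its maximal minors. Let $\omega_0$ denote the coordinate $\det a$. Define the cone
$$\mathcal Y_q:=\{\omega(M):\ \text{the rows of $M$ lie in }\mathcal M\}\ \cap\ \big(\mathbb C[s]_{\le q}\otimes\Lambda^r\mathbb C^m\big).$$
By Theorem 1, a complex observer with characteristic polynomial $\chi$ of degree $q$ exists if and only if some $\omega\in\mathcal Y_q$ has $\omega_0=\chi$.

Suppose that $A$ has distinct eigenvalues $\lambda_i$ with eigenvectors $x_i$, and put $v_i=\left[\begin{smallmatrix}L\\-H\end{smallmatrix}\right]x_i$. The residues of $(aL-bH)(sI-A)^{-1}$ show that a row lies in $\mathcal M$ if and only if its value at $\lambda_i$ annihilates $v_i$ for every $i$. Thus $\mathcal M$ depends only on $(\lambda,v)$. The map from $(\lambda,v,x_1,\dots,x_n)$ to $\tau$ is dominant. Hence a property of $\mathcal M$ holds for generic $\tau$ if and only if it holds for generic $(\lambda,v)$.

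**Lemma 1.** $\mathcal Y_q$ consists of those $\omega\in\mathbb C[s]_{\le q}\otimes\Lambda^r\mathbb C^m$ which satisfy the Plücker relations identically in $s$ and whose contractions $\omega(\lambda_i)\lrcorner\,v_i$ all vanish. In particular, $\mathcal Y_q$ is Zariski closed. Every nonzero $\omega\in\mathcal Y_q$ equals $g\,\omega(\bar M)$, where

- $\bar M$ is a minimal basis, of some degree $k$;
- $g\in\mathbb C[s]_{\le q-k}$ vanishes at $\lambda_i$ for all $i$ in $J:=\{i:\bar M(\lambda_i)v_i\ne0\}$.

*Proof.* For a constant matrix $M$, the equation $Mv=0$ implies $\omega(M)\lrcorner\,v=0$, and the converse holds if $M$ has rank $r$. So the elements of $\mathcal Y_q$ satisfy the stated conditions.

Conversely, let $\omega\ne0$ satisfy them. It is decomposable over $\mathbb C(s)$, so $\omega=g\,\omega(\bar M)$ with $\bar M$ as in (F2) and $g$ rational. The minors of $\bar M$ have no common zero. Hence $g$ is a polynomial of degree at most $q-k$, and $g(\lambda_i)=0$ for $i\in J$.

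Start with $M=\bar M$ and treat each $i\in J$ in turn. Multiply $M$ on the left by a constant matrix of determinant one, so that only the first entry of $M(\lambda_i)v_i$ can be nonzero. Then multiply the first row by $s-\lambda_i$. These operations preserve the equations $M(\lambda_j)v_j=0$ which already hold. Finally, multiply the first row by $g/\prod_{i\in J}(s-\lambda_i)$. The result has rows in $\mathcal M$ and exterior product $\omega$. ∎

**Lemma 2.** Consider the $r$-dimensional subspaces of $\mathbb C(s)^{1\times m}$ of degree $k$, with minimal bases $[a\ \ b]$.

(i) Those with $\det a=0$ form a family of dimension at most $Nk+rp-1$.

(ii) For a fixed $\varphi$ of degree $k$, those with $\det a$ a nonzero multiple of $\varphi$ form a family of dimension at most $Nk+rp$.

*Proof.* (i) A subspace of degree $k$ is the same as a subbundle $\mathcal E$ of rank $r$ and degree $-k$ of the trivial bundle $\mathcal O^r\oplus\mathcal O^p$ on $\mathbb P^1$. We use the fact that the subsheaves of $\mathcal O^l$ of rank $c$ and degree $-k$ form a variety of dimension $lk+c(l-c)$ [23].

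Let $\mathcal K$ and $\mathcal F$ be the kernel and the image of the projection $\mathcal E\to\mathcal O^r$. Then $\mathcal K$ is a subbundle of $\mathcal O^p$, of some rank $c$ and degree $-k_1$. Since $\det a=0$, we have $c\ge1$. The subsheaf $\mathcal F\subset\mathcal O^r$ has rank $r-c$ and degree $-k_2$, where $k_1+k_2=k$.

The quotient $\mathcal E/\mathcal K$ is the graph of a homomorphism $\mathcal F\to\mathcal O^p/\mathcal K$, and these data determine $\mathcal E$. The sheaf $\mathcal F$ is a sum of line bundles of nonpositive degrees, and $\mathcal O^p/\mathcal K$ is a sum of line bundles of nonnegative degrees. Hence
$$\dim\operatorname{Hom}(\mathcal F,\mathcal O^p/\mathcal K)=(p-c)k_2+(r-c)k_1+(r-c)(p-c).$$
Add $pk_1+c(p-c)$ parameters for $\mathcal K$ and $rk_2+c(r-c)$ parameters for $\mathcal F$. The total is
$$(m-c)k+rp-c^2\le Nk+rp-1.$$
There are finitely many choices of $c$ and $k_1$, so (i) follows.

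(ii) Use a unimodular left factor to bring $a$ to Hermite form. It is then upper triangular with monic diagonal entries, and each entry above the diagonal has lower degree than the diagonal entry of its column. There are finitely many possible diagonals and at most $(r-1)k$ other coefficients.

Since $\det a$ has the largest degree among the minors, $a^{-1}b$ is proper by Cramer's rule. For fixed $a$, the matrices $b$ with this property form a vector space of dimension $p(k+r)$, as one sees after row reducing $a$. The total is $Nk+rp$. ∎

Put $e_q:=Nq-r(n-p)$. By (7), $q\ge\underline q$ if and only if $q\ge q_0$ and $e_q\ge0$.

**Lemma 3.** (i) For a generic triple, the cone $\mathcal Z_q:=\{\omega\in\mathcal Y_q:\omega_0=0\}$ has dimension at most $\max\{e_q,0\}$.

(ii) If $e_q<0$ and $\chi$ is a fixed monic polynomial of degree $q$, then for a generic triple no $\omega\in\mathcal Y_q$ has $\omega_0=\chi$.

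*Proof.* Fix $k$ and $J\subset\{1,\dots,n\}$ with $t:=q-k-|J|\ge0$. There are finitely many such pairs.

Let $\mathcal D$ be a family of subspaces of degree $k$, and consider the set of all $(\bar M,\lambda,v)$ such that $\bar M$ represents a member of $\mathcal D$ and $\bar M(\lambda_i)v_i=0$ for $i\notin J$. For each $\bar M$ and $\lambda$, these are $r(n-|J|)$ independent linear equations in $v$, because $\bar M(\lambda_i)$ has rank $r$. So the fibre of this set over a generic $(\lambda,v)$ has dimension at most $\dim\mathcal D-r(n-|J|)$, and it is empty if this number is negative. Note that
$$Nk+rp-r(n-|J|)=e_q-Nt-(p-1)|J|.\tag{12}$$

(i) Take for $\mathcal D$ the family of Lemma 2(i). By (12), the fibre has dimension at most $e_q-1-Nt$. If $e_q\le0$, all these fibres are empty, and Lemma 1 gives $\mathcal Z_q=\{0\}$. Otherwise, the factor $g$ of Lemma 1 ranges over a vector space of dimension $t+1$. The corresponding part of $\mathcal Z_q$ has dimension at most $e_q-(N-1)t\le e_q$.

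(ii) Suppose $g\,\omega_0(\bar M)=\chi$. Since $\deg g\le q-k$, the polynomial $\omega_0(\bar M)$ has degree exactly $k$. It is therefore proportional to one of the finitely many monic divisors of $\chi$ of that degree. By Lemma 2(ii) and (12), the corresponding fibres have dimension at most $e_q<0$, so they are empty. ∎

*Proof of Theorem 2.* (i) If $q<q_0$, then generically $\mathcal Y_q=\{0\}$ by (11). Otherwise $e_q<0$, and Lemma 3(ii) applies.

(ii) By (11) and both parts of Lemma 3, there are real data $(\lambda,v)$, with the $\lambda_i$ distinct and nonzero, such that
$$\text{no nonzero }\omega\in\mathcal Y_q(\lambda,v)\text{ has }\omega_0\in\mathbb C\,s^q.\tag{13}$$

For small $\varepsilon>0$, consider the real triples with real simple eigenvalues $\lambda_i'\ne1$ and with vectors $v_i'$, for some scaling of the eigenvectors, such that
$$|\lambda_i''-\lambda_i|<\varepsilon,\qquad \|v_i'-v_i\|<\varepsilon,\qquad\text{where }\lambda_i'':=\varepsilon\,\frac{\lambda_i'+1}{\lambda_i'-1}.$$
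Let $\mathcal U_\varepsilon$ be the interior of this set. It is nonempty, since it contains the triple with diagonal $A$, eigenvalues $(\lambda_i+\varepsilon)/(\lambda_i-\varepsilon)$ and $v_i'=v_i$. For small $\varepsilon$, all eigenvalues occurring in $\mathcal U_\varepsilon$ are close to 1.

Suppose that, for every small $\varepsilon$, some triple in $\mathcal U_\varepsilon$ has a stable observer of order $q$. Let $\omega$ be the vector given by Theorem 1, and put
$$\omega^\varepsilon(s):=(s-\varepsilon)^q\,\omega\Big(\frac{s+\varepsilon}{s-\varepsilon}\Big),$$
rescaled to have norm one. This vector has degree at most $q$, satisfies the Plücker relations, and has $\omega^\varepsilon(\lambda_i'')\lrcorner\,v_i'=0$.

The roots of $\omega_0^\varepsilon$ are the $q$ numbers $\varepsilon(\beta+1)/(\beta-1)$, where $\beta$ runs over the poles of the observer. Since $\operatorname{Re}\beta<0$, they have modulus less than $\varepsilon$. As $\varepsilon\to0$, a subsequence of $\omega^\varepsilon$ converges to a unit vector whose coordinate $\omega_0$ lies in $\mathbb Cs^q$. By Lemma 1 this vector belongs to $\mathcal Y_q(\lambda,v)$, which contradicts (13).

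So, for some small $\varepsilon$, no triple in $\mathcal U_\varepsilon$ has a stable observer of order $q$. The observable triples in $\mathcal U_\varepsilon$ form the required open set. ∎

*Proof of Theorem 3.* (i) Take a generic triple, so that Lemma 1, Lemma 3(i) and (10) apply. Put $\delta_i=\lfloor(q+i-1)/r\rfloor$ for $i=1,\dots,r$. These numbers sum to $q$ and differ by at most one. They equal $\mu_1,\dots,\mu_r$ when $q=q_0$, so $\delta_i\ge\mu_i$ for $q\ge q_0$. By (10), the space $\mathcal P=\prod_i\mathcal M_{\delta_i}$ has dimension $m(q+r)-rn$. Also $\omega(\mathcal P)\subset\mathcal Y_q$.

We first bound one fibre of the map $\omega:\mathcal P\to\mathcal Y_q$. Define $M\in\mathcal P$ by
$$M_i=\begin{cases}B_i,&\delta_i=\mu_i,\\ (s-i)^{\delta_i-\mu_i}B_i+B_{r+1},&\delta_i>\mu_i.\end{cases}$$
Since $\mu_{r+1}\le\mu_i+1$, this matrix is row reduced with row degrees $\delta_i$. Write $M=XB$, where $B$ has rows $B_1,\dots,B_m$. At each $s\in\mathbb C$ at most one diagonal entry of $X$ vanishes, and the row containing it has a 1 in column $r+1$. Hence $X(s)$ has rank $r$ everywhere, and $X$ has a polynomial right inverse.

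Let $M'=X'B\in\mathcal P$ satisfy $\omega(M')=\omega(M)$. Then $M'=UM$ for a rational matrix $U$ with $\det U=1$. From $X'=UX$ we see that $U$ is polynomial, and (F1) gives $\deg U_{ij}\le\delta_i-\delta_j$. Matrices obeying these degree bounds have $\sum_{i,j}(\delta_i-\delta_j+1)=r^2$ coefficients, and $\det U=1$ is a nontrivial equation on them. So the fibre through $M$ has dimension at most $r^2-1$.

Consequently, the Zariski closure $\mathcal Y'\subset\mathcal Y_q$ of $\omega(\mathcal P)$ is an irreducible cone with
$$\dim\mathcal Y'\ge m(q+r)-rn-r^2+1=e_q+q+1.$$

Now let $\chi$ be any monic polynomial of degree $q$. The linear subspace $\{\omega:\omega_0\in\mathbb C\chi\}$ has codimension $q$ and meets $\mathcal Y'$ at the origin. The intersection therefore has dimension at least $e_q+1$. Since $e_q\ge0$, Lemma 3(i) gives $\dim\mathcal Z_q\le e_q$. So the intersection contains a point with $\omega_0\ne0$, which we scale to get $\omega_0=\chi$. The genericity conditions do not involve $\chi$, so the triple is $q$-assignable. Together with Theorem 2(i), this gives $q_{\mathbb C}=\underline q$.

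(ii) Let $A_o$ be the real companion matrix of $\chi$. Consider the rational map
$$\Psi:(A,H,B_o,C_o,D_o)\mapsto(A,\ H,\ C_oT+D_oH),$$
where $T$ solves the first equation in (4). It has real coefficients, and it is defined when $A$ and $A_o$ have no common eigenvalue. Since $\chi$ has distinct roots, every complex matrix with characteristic polynomial $\chi$ is similar to $A_o$. By (i), $\Psi$ is dominant over $\mathbb C$. Its differential is therefore surjective at a generic point, hence at some real point. Near that point the real map $\Psi$ is open. ∎

*Proof of Theorem 4.* Let $\mathcal P=\prod_i\mathcal M_{\delta_i}$, now over $\mathbb R$, and define
$$\Delta:\mathcal P\to\mathbb R[s]_{\le q},\qquad \Delta([a\ \ b])=\det a.$$
The $r$th column of $M_0$ is zero. Hence $\Delta(M_0)=0$ and
$$d\Delta_{M_0}(Z)=\det[a'\ \ \alpha],$$
where $\alpha$ is the $r$th column of $Z$.

By (a), every $\alpha\in\prod_i\mathbb R[s]_{\le\delta_i}$ arises from some $Z\in\mathcal P$. Indeed, let $L_r$ be the last row of $L$. The row $L_r\alpha_i(A)$ is a combination of the rows of $O_{\delta_i}(A,\tilde H)$, and this relation is an element of $\mathcal M_{\delta_i}$ with $r$th entry $\alpha_i$. The columns $\alpha$ thus form a space of dimension $q+r$.

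Suppose $\det[a'\ \ \alpha]=0$. Then $\alpha=a'\gamma$ for a rational column $\gamma$. Since $a'(s)$ has full column rank everywhere, $\gamma$ is polynomial. If $\gamma$ had degree $t>0$ and leading coefficient $\gamma_t$, then $a'_\infty\gamma_t\ne0$, and some $\alpha_i$ would have degree $\delta_i+t$. So $\gamma$ is constant, and the map $\alpha\mapsto\det[a'\ \ \alpha]$ has a kernel of dimension $r-1$.

It follows that $d\Delta_{M_0}$ has rank $q+1$. By the submersion theorem, $\Delta(\mathcal P)$ contains a neighbourhood of zero. In particular, it contains $\varepsilon\chi$ for small $\varepsilon>0$. Divide one row of a preimage by $\varepsilon$ and apply Theorem 1. This proves that $\tau$ is $q$-assignable.

It remains to prove genericity. Put $d_i=\lfloor(n+i-1)/N\rfloor$ for $i=1,\dots,N$. These numbers are positive, differ by at most one, and sum to $n$. Let $\mathcal V$ be the Zariski open set of complex pairs $(A,\tilde H)$ with $\operatorname{rank}O_{d_1}(A,\tilde H)=n$. Condition (a) holds on $\mathcal V$.

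Let $\tilde{\mathcal M}$ be the module of those elements of $\mathcal M$ whose $r$th entry is zero, with that entry deleted. Then $\tilde{\mathcal M}_d$ is the left null space of $O_d(A,\tilde H)$. Hence the spaces $\prod_{i=1}^r\tilde{\mathcal M}_{d_i}$ form an algebraic vector bundle over $\mathcal V$. On its total space consider the condition

(b′) the minor formed by the first $r-1$ rows of $a'$ has degree $d_1+\dots+d_{r-1}$, and the maximal minors of $a'$ have no common zero.

This condition is Zariski open, as one sees by taking resultants of the first minor with linear combinations of the others. It implies (b) with $\delta_i=d_i$ for $i<r$ and any $\delta_r\ge d_r$. For $r=1$, both (b) and (b′) are vacuous.

To show that (b′) can be satisfied, let $\tilde B$ be the $N\times N$ matrix with entries $\tilde B_{ii}=s^{d_i}$, entries $\tilde B_{i+1,i}=1$ for $i<r$, and zeros elsewhere. It is row reduced. The quotient of $\mathbb C[s]^{1\times N}$ by the row module of $\tilde B$ has dimension $n$. Identify this quotient with $\mathbb C^{1\times n}$. Let $A$ represent multiplication by $s$, and let the rows of $\tilde H$ be the classes of the unit rows.

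For this pair, $\tilde{\mathcal M}$ is the row module of $\tilde B$. By (F1), $\dim\tilde{\mathcal M}_{d_1}=N(d_1+1)-n$, so the pair lies in $\mathcal V$. The first $r$ rows of $\tilde B$ satisfy (b′): rows $1,\dots,r-1$ of $a'$ have determinant $s^{d_1+\dots+d_{r-1}}$, and rows $2,\dots,r$ have determinant 1.

The projection of a vector bundle is an open map. Hence, for a generic triple, (b′) holds on a nonempty Zariski open subset of the fibre. If the triple is real, the fibre is the complexification of a real vector space, so this subset contains a real point. ∎

*Proof of Corollary 1.* Theorems 2–4 give every relation in the chain except the last. For that one, note that $\overline q$ is the sum of the $r$ smallest of the $N$ numbers $d_i$, whose total is $n$.

The two ends of the chain differ by $pr/N$, which is less than $\min\{p,r\}$ when $p,r\ge2$.

Finally, let $n=Nd+j$ with $0\le j<p$. Then $\overline q=rd$, and $\overline q-r(n-p)/N=r(p-j)/N$. If this number is less than one, then $\overline q=\lceil r(n-p)/N\rceil$, and so $\overline q=\underline q$. For $j=p-1$ the condition reads $r<N$, that is, $p\ge2$. ∎

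## VI. Conclusions

Counting the modes of dual trajectories gives the generic order of functional observers with free poles. This order is (i) exactly $\underline q$ over the complex numbers, (ii) at least $\underline q$ over the reals, even if only stability is required, and (iii) at most $rn/(p+r-1)$ over the reals.

The exact real value remains open when $\underline q<\overline q$ and $p,r\ge2$, apart from cases such as the one in Section IV. For $n=p(p+r)$ and $q=pr$, Theorem 1 turns it into the real static pole placement problem in the critical dimension, where the answer is known to be sensitive to the parities of $p$ and $r$ [20].
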